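\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Db}{\mathcal{D}^{b}}

\title[Stability manifolds of gentle algebras]{Contractibility of stability manifolds\\ for derived categories of gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20 (primary), 16E35, 32G15, 14F08 (secondary)}

\begin{document}

\begin{abstract}
We study Bridgeland stability conditions on the bounded derived category of a gentle algebra of finite global dimension, with connected quiver $Q$. The stability manifold is shown to be contractible if and only if $2\,\#Q_1<3\,\#Q_0$. When this inequality holds the manifold is a product of a Teichm\"uller space and an affine space. When it fails the manifold does not have the rational homology of a point, and wedges of spheres of every dimension occur. Graded algebras and algebras of infinite global dimension are also treated. The problem is solved by writing the stability manifold in terms of a family of linear equations, and studying the transposed equations.
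\end{abstract}

\maketitle

\section{Introduction.}\label{intro}

A gentle algebra over a field $\Bbbk$ is a finite-dimensional algebra $\Gamma=\Bbbk Q/\mathcal{J}$ whose relations are paths of length two, subject to the local conditions of Assem and Skowro\'nski \cite{AS}. For these algebras one can list all complexes. Bekkert and Merklen \cite{BM} found that the indecomposables of $\Db(\Gamma)=\Db(\Gamma\text{-}\mathbf{mod})$ are strings and bands. Bennett-Tennenhaus \cite{Ben} extended the classification, by functorial filtrations, to unbounded complexes and to algebras over complete local rings. Strings and bands can be drawn as curves on a surface, and $\Db(\Gamma)$ is the Fukaya category of that surface \cite{HKK,LP,OPS}.

Once the objects are known, one asks how they can be arranged into Harder--Narasimhan filtrations. The possible arrangements form Bridgeland's complex manifold $\Stab(\Db(\Gamma))$ of stability conditions \cite{Bri}. A folklore conjecture, which grew out of \cite{BriK3}, predicts that non-empty stability manifolds are contractible. Haiden, Katzarkov and Kontsevich \cite{HKK} used the classification of objects to describe a union $\Stab^{\flat}$ of components in terms of flat surfaces. Takeda \cite{Tak} proved that there are no other components when $\Gamma$ has finite global dimension. This turns the conjecture into a question about a moduli space, but does not answer it.

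Contractibility has been proved for the Kronecker quiver by Okada \cite{Oka}, for the acyclic triangle by Dimitrov and Katzarkov \cite{DK}, for types $A$ and $\tilde A$ in \cite{HKK}, for derived-discrete algebras by Broomhead, Pauksztello and Ploog \cite{BPP}, and for silting-discrete algebras by Pauksztello, Saor\'in and Zvonareva \cite{PSZ}; see also \cite{QW}. The gentle algebras covered by these results have surfaces of genus zero. In higher genus, Chang, Haiden and Schroll \cite{CHS} showed that the braid group need not act transitively on full exceptional sequences.

In this article the question is decided for every gentle algebra of finite global dimension. The answer depends only on the numbers of vertices and arrows. We call a space \emph{acyclic} if it has the rational homology of a point.

\begin{theorem}\label{thm1}
Let $\Gamma=\Bbbk Q/\mathcal{J}$ be a gentle algebra with $Q$ connected. Let $c$ be the number of primitive oriented cycles, up to rotation, in which every two consecutive arrows form a relation.
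\begin{enumerate}
\item If $\Gamma$ has finite global dimension, that is if $c=0$, then $\Stab(\Db(\Gamma))$ is contractible if and only if
\[
2\,\#Q_1<3\,\#Q_0 .
\]
\item In general, $\Stab^{\flat}(\Db(\Gamma))$ is contractible if and only if $2\,\#Q_1<3\,\#Q_0+c$.
\item If the inequality in \textup{(2)} fails, then $\Stab(\Db(\Gamma))$ is not acyclic.
\end{enumerate}
\end{theorem}

Theorem \ref{thm1} follows from a statement about surfaces, which also covers all homologically smooth and proper graded gentle algebras. Let $S$ be a graded marked surface of genus $g$ with $m$ boundary circles. Suppose that $b\geq1$ of the circles carry marked intervals, $n$ in total, and that the other circles are fully marked. See \S\ref{surfaces} for details. Write $\T_{g,m}$ for the Teichm\"uller space of genus $g$ curves with $m$ marked points.

\begin{theorem}\label{thm2}
Let $S$ be as in Assumption \ref{ass}, with any grading, and let $\kappa=n-b$.
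\begin{enumerate}
\item If $\kappa\geq2g-1$ then $\Stab^{\flat}(\mathcal{F}(S))$ is contractible. If also $2g-2+m>0$, it is biholomorphic to $\T_{g,m}\times\C^{n-g+1}$.
\item If $\kappa\leq2g-2$ then $\Stab^{\flat}(\mathcal{F}(S))$ is not acyclic.
\item If $\kappa\geq g+1$ then $\Stab^{\flat}(\mathcal{F}(S))$ is $(2\kappa-2g-1)$-connected.
\end{enumerate}
\end{theorem}

So for $g+1\leq\kappa\leq2g-2$ the manifold is connected and simply connected, but not contractible. In genus one there are examples whose homotopy type can be written down. For $s\geq1$ let $\Gamma_s$ have vertex set $\Z/2s$, and arrows and relations
\begin{equation}\label{example}
\alpha_j,\gamma_j\colon 2j\to2j+1,\qquad \beta_j\colon 2j+1\to2j+2,\qquad \beta_j\gamma_j=0=\alpha_{j+1}\beta_j ,
\end{equation}
where $j\in\Z/s$. This is a gentle algebra of global dimension three.

\begin{theorem}\label{thm3}
The manifold $\Stab(\Db(\Gamma_s))$ is homotopy equivalent to a wedge of countably infinitely many spheres of dimension $s-1$.
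\end{theorem}

We understand that non-contractible stability manifolds arising from strata of meromorphic differentials in genus one have been announced by Chen, Huang, Qiu and Yu. We have not been able to consult that work. No priority is claimed for the bare existence of a non-contractible or disconnected stability manifold; the contribution here is the exact criterion, in every genus and for every grading. We do not count the components in general, and we do not treat the infinite-dimensional algebras of \cite{Ben}.

The method is as follows. On a fixed Riemann surface, the flat structures of \cite{HKK} are the solutions of an inhomogeneous linear equation. When $\kappa\geq2g-1$ the equation is always solvable, by Serre duality. Otherwise it is obstructed by holomorphic $1$-forms with zeros of high order, and we show that compact families of such forms force homology in the solution space. Passing from an equation to its transpose is a form of the Cayley trick. The use of these special forms to study moduli of curves goes back to Arbarello \cite{Arb}, Diaz \cite{Dia} and Looijenga \cite{Loo}. Our compact families are built on the chains of elliptic curves of Eisenbud and Harris \cite{EH}, by plumbing differentials as in \cite{KZ,BCGGM}.

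In \S\ref{surfaces} we state the results we need on Fukaya categories. In \S\ref{blueprint} we prove two lemmas on families of linear equations, and these dictate the rest of the argument. The equation itself is found in \S\ref{equation}. In \S\ref{twists} we choose a group of symmetries, and in \S\ref{special} we construct the compact families. The theorems are proved in \S\ref{proofs}.

\section{Surfaces and stability conditions.}\label{surfaces}

Homology has rational coefficients. Dimensions of complex spaces are complex dimensions. Stability conditions are required to have the support property with respect to the Grothendieck group.

\begin{assumption}\label{ass}
From now on we fix:
\begin{enumerate}
\item a closed, connected, oriented surface $\Sigma$ of genus $g$ with distinct points $p_1,\dots,p_m$;
\item an integer $b$ with $1\leq b\leq m$, and integers $n_1,\dots,n_b\geq1$, where we put $n_i=0$ for $i>b$; and
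\item a \emph{grading} $\eta$, that is, a line field on $\Sigma\setminus\{p_1,\dots,p_m\}$.
\end{enumerate}
Given a complex structure, a line field is the same up to homotopy as a nowhere zero smooth quadratic differential. Let $l_i$ be the winding number of this differential about $p_i$, so that $\sum l_i=4g-4$. We assume $l_i\geq-1$ for $i>b$.
\end{assumption}

\begin{notation}
Let $S$ be the real oriented blow-up of $\Sigma$ at the points $p_i$. We mark $n_i$ disjoint intervals on the $i$th boundary circle if $i\leq b$, and the whole circle if $i>b$. Let $\mathcal{F}(S)$ be the Fukaya category of this graded marked surface \cite[\S3]{HKK}. Put
\[
n=\sum n_i,\qquad \kappa_i=\max(n_i-1,0),\qquad \kappa=\sum\kappa_i=n-b .
\]
The Grothendieck group of $\mathcal{F}(S)$ has rank $r=2g-2+m+n$.
\end{notation}

\begin{definition}
A \emph{marked differential} consists of a compact Riemann surface $C$ with points $p_1,\dots,p_m$, a nowhere zero holomorphic quadratic differential $\phi$ on their complement, and a marking. Near $p_i$ we require
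\[
\phi=e^{f(z)}z^{l_i}\,dz^2 ,
\]
where $f$ has a pole of order exactly $n_i$, and is holomorphic if $n_i=0$. For $i\leq b$ there are $n_i$ intervals of directions at $p_i$ along which $e^f$ decays. Each adds one point of infinite cone angle to the completion of the flat metric $|\phi|$.

A \emph{marking} is an orientation preserving diffeomorphism from $S$ to the blow-up of $C$ which matches the marked intervals with these intervals, together with a homotopy from $\eta$ to the horizontal line field of $\phi$. Markings are taken up to isotopy. Let $\mathcal{M}$ be the set of isomorphism classes of marked differentials. The group $\C$ acts on $\mathcal{M}$ by rescaling and rotation.
\end{definition}

\begin{theorem}\label{hkk}
\textup{\cite[\S\S2.4--2.5, Theorem 5.3, \S6.1]{HKK}, \cite{Tak}}
\begin{enumerate}
\item There is an injective $\C$-equivariant map $\mathcal{M}\to\Stab(\mathcal{F}(S))$ whose image $\Stab^{\flat}(\mathcal{F}(S))$ is a union of connected components. A graded saddle connection of $\phi$ defines a stable object, which depends only on its graded isotopy class. Its central charge is the period $\int\sqrt{\phi}$, and its phase is given by its grading.
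\item If $\phi$ has no horizontal saddle connection, then the heart of the associated stability condition has finite length. Its $r$ simple objects are given by saddle connections with phases in $(0,1)$.
\item If $m=b$ then $\Stab^{\flat}(\mathcal{F}(S))=\Stab(\mathcal{F}(S))$.
\end{enumerate}
\end{theorem}

Part (3) is Takeda's theorem. It is used only to replace $\Stab^{\flat}$ by $\Stab$.

\begin{remark}\label{gentle}
Let $\Gamma$ and $c$ be as in Theorem \ref{thm1}. By \cite[\S3.4]{HKK} and \cite{LP,OPS} there is a surface $S$ as above with $\Db(\Gamma)\simeq\mathcal{F}(S)$, and
\begin{equation}\label{numbers}
2-2g-m=\#Q_0-\#Q_1,\qquad n=2\,\#Q_0-\#Q_1,\qquad m-b=c .
\end{equation}
For $i>b$ the number $l_i+2$ is the length of the corresponding cycle. The stability conditions with heart $\Gamma\text{-}\mathbf{mod}$ lie in $\Stab^{\flat}$ \cite[\S6.1]{HKK}, so this space is not empty. The perfect derived category of a homologically smooth and proper graded gentle algebra also has the form $\mathcal{F}(S)$, with $m=b$.
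\end{remark}

\section{How the proof works.}\label{blueprint}

\begin{assumption}\label{abstract}
In \S\ref{blueprint} we fix a contractible complex manifold $B$ of dimension $d$; holomorphic vector bundles $E$ and $F$ on $B$ of ranks $\kappa$ and $g$; a holomorphic affine bundle $Y$ modelled on $E$; and a holomorphic, fibrewise affine map $\Phi\colon Y\to F$ with linear part $\delta\colon E\to F$.
\end{assumption}

\begin{definition}\label{regular}
Write $0$ for the zero section of a vector bundle, and put
\[
X=\Phi^{-1}(0),\qquad W=\{\omega\in F^{*}\setminus0\mid\omega\delta=0\},\qquad P=W/\C^{*}.
\]
We call $\Phi$ \emph{regular} if:
\begin{enumerate}
\item[(RI)] the set $X$ is a complex submanifold of $Y$ of pure codimension $g$; and
\item[(RII)] the map $\delta^{*}\colon F^{*}\to E^{*}$ is transverse to the zero section at every point of $W$.
\end{enumerate}
In this case $P$ is either empty or a manifold of pure dimension $e=d+g-1-\kappa$.
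\end{definition}

\begin{lemma}\label{key}
Let $\Phi$ be regular and $g\geq1$. Let a group $H$ act holomorphically on all the data, freely and properly on $B$, and suppose that $B/H$ is Stein. If $X$ is acyclic, then:
\begin{enumerate}
\item $H_j(B/H)=0$ for all $j>d+\kappa-g$; and
\item $H_j(P/H)=0$ for all $j\geq e$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Stein manifold has no homology above its dimension \cite{AF}. The manifolds $Y/H$ and $F^{*}/H$ are Stein, since they are affine bundles over $B/H$. We also use the Cartan--Leray spectral sequence: an equivariant homology isomorphism between free $H$-spaces induces a homology isomorphism of the quotients.

(1) The map $X/H\to B/H$ is a homology isomorphism, and $X/H$ is a closed submanifold of $Y/H$ of dimension $d+\kappa-g$.

(2) By the Thom isomorphism $H_*(Y,Y\setminus X)$ is one-dimensional, generated by a disc normal to $X$. On this disc $\Phi$ is a holomorphic map with an isolated zero, so it has positive degree. Hence $H_*(Y,Y\setminus X)\to H_*(F,F\setminus0)$ is an isomorphism. As $Y$ and $F$ are contractible, $Y\setminus X\to F\setminus0$ is a homology isomorphism.

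Consider the manifolds
\[
U=\{(y,\omega)\in Y\times_BF^{*}\mid\omega(\Phi y)=1\},\qquad U'=\{(v,\omega)\in F\times_BF^{*}\mid\omega(v)=1\}.
\]
Here $U'$ is an affine bundle over both $F\setminus0$ and $F^{*}\setminus0$, and $U$ is its pullback to $Y\setminus X$. Therefore the projection $q\colon U\to F^{*}\setminus0$ is a homology isomorphism.

If $\omega\in W$ then $\omega(\Phi y)$ does not depend on the choice of $y$ in the fibre. Let $Z\subseteq W$ be the set where this value is $1$. The value is homogeneous of degree one in $\omega$, so $Z$ is a smooth hypersurface in $W$. Thus $Z$ has dimension $e$, and it is closed in $F^{*}$. The preimage $U_0=q^{-1}(W)$ equals $Y\times_BZ$. Over the complement of $W$ the map $q$ is an affine bundle, whose fibres are affine hyperplanes in the fibres of $Y$. By the five lemma,
\begin{equation}\label{pairs}
H_*(U,U\setminus U_0)\longrightarrow H_*\bigl(F^{*}\setminus0,\,(F^{*}\setminus0)\setminus W\bigr)
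\end{equation}
is an isomorphism.

Any tangent vector to $F^{*}\setminus0$ at a point of $q(U)$ lifts to $U$ after adding a multiple of the Euler vector field. This field is tangent to $W$, so $q$ is transverse to $W$. The Thom isomorphisms therefore identify \eqref{pairs} with the map $H_*(U_0)\to H_*(W)$. Hence $Z\to W$ is a homology isomorphism, and so is $Z/H\to W/H$. Since $Z/H$ is Stein, $H_j(W/H)=0$ for $j>e$.

Finally, $W/H\to P/H$ is a principal $\C^{*}$-bundle. If $j$ is the largest degree with $H_j(P/H)\neq0$, then the Gysin sequence embeds $H_j(P/H)$ in $H_{j+1}(W/H)$. So $j<e$.
\end{proof}

\begin{lemma}\label{connected}
If $\Phi$ is regular and $\kappa\geq g+1$, then $X$ is $(2\kappa-2g-1)$-connected.
\end{lemma}

\begin{proof}
For $j\geq1$ let $B_j$ be the locus where the cokernel of $\delta$ has dimension $j$. The fibres of $P$ over $B_j$ have dimension $j-1$, so $\dim B_j\leq e-j+1$. The closed analytic set $B'=\bigcup B_j$ therefore has codimension at least $\kappa-g+1$. By general position $B\setminus B'$ is $(2\kappa-2g)$-connected.

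The non-empty fibres of $X$ over $B_j$ have dimension $\kappa-g+j$. So the preimage $X'$ of $B'$ has dimension at most $e+1+\kappa-g=d$, and codimension at least $\kappa-g$ in $X$. Hence $\pi_i(X\setminus X')\to\pi_i(X)$ is onto for $i\leq2\kappa-2g-1$. But $X\setminus X'$ is an affine bundle over $B\setminus B'$.
\end{proof}

In \S\ref{equation} we find $\Phi$ with $X$ homotopy equivalent to $\Stab^{\flat}$. When $\kappa\leq2g-2$ we shall then choose $H$ so that one of the two conclusions of Lemma \ref{key} fails.

\section{Stability conditions and a linear equation.}\label{equation}

\begin{assumption}
In \S\S\ref{equation}--\ref{special} we suppose $(g,m)\neq(0,1)$. For each $i\leq b$ we choose a base point in one of the marked intervals of the $i$th boundary circle of $S$.
\end{assumption}

\begin{notation}
Let $B$ be the Teichm\"uller space of tuples $t=(C,p_1,\dots,p_m,v_1,\dots,v_b)$, where $v_i$ is a non-zero tangent vector at $p_i$. A point of $B$ includes an identification of $S$ with the blow-up of $C$ which takes the $i$th base point to the direction of $v_i$, up to isotopies with this property. Then $B$ is a contractible complex manifold of dimension
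\[
d=3g-3+m+b ,
\]
and it carries a universal curve. If $2g-2+m>0$ then $B$ is a principal $\C^{b}$-bundle over $\T_{g,m}$. Otherwise $(g,m)=(0,2)$, and $B$ is a point or $\C$.

Define vector bundles on $B$, of ranks $\kappa$ and $g$, by
\[
E_t=H^0\bigl(C,\mathcal{O}(\textstyle\sum\kappa_ip_i)/\mathcal{O}\bigr),\qquad F_t=H^1(C,\mathcal{O}).
\]
Let $Y_t$ be the set of tuples $f=(f_1,\dots,f_b)$, where $f_i$ is a polar part at $p_i$ with leading term $-z^{-n_i}$ in any local coordinate with $dz(v_i)=1$. This is an affine space over $E_t$.
\end{notation}

\begin{definition}\label{Phi}
The grading $\eta$ determines a homotopy class of smooth trivialisations $\psi$ of the degree zero line bundle $L=K_C^{2}(-\sum l_ip_i)$. Let $\sigma(t)\in F_t$ be the Dolbeault class of $\bar\partial\psi/\psi$. It depends only on the homotopy class. It is holomorphic in $t$, being a continuous logarithm of the holomorphic section $[L]$ of the relative Picard variety.

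Given polar parts $f$, choose a smooth function $\rho$ on $C\setminus\{p_1,\dots,p_b\}$ which is meromorphic near each $p_i$, with polar part $f_i$. Put $\delta(f)=[\bar\partial\rho]$, and define
\[
\Phi\colon Y\to F,\qquad \Phi(f)=\delta(f)+\sigma(t).
\]
\end{definition}

From now on $X$, $W$ and $P$ are the spaces of Definition \ref{regular} for this $\Phi$, and $X$ has its reduced structure. Serre duality identifies $F_t^{*}$ with $H^0(C,K_C)$, and pairs $\delta(f)$ with $\omega$ by $\sum\operatorname{Res}(f_i\omega)$, up to a non-zero constant. Thus
\begin{equation}\label{W}
W_t=H^0\bigl(C,K_C(-\textstyle\sum\kappa_ip_i)\bigr)\setminus0 .
\end{equation}

\begin{lemma}\label{bundle}
The set $\mathcal{M}$ is the total space of a holomorphic principal $\C$-bundle over $X$. The differentials $\phi_x$, for $x\in\mathcal{M}$, form a holomorphic family.
\end{lemma}

\begin{proof}
Take a marked differential. For $i\leq b$ there are $n_i$ tangent vectors at $p_i$ which make the leading term of the exponent equal to $-z^{-n_i}$. One of them points into each interval of decay. Let $v_i$ be the one selected by the base point. This gives a point $t\in B$.

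A homotopy from $\eta$ to the horizontal line field of $\phi$ amounts to a smooth function $u$ on the punctured curve with $\phi=e^{u}\psi$. The conditions on $\phi$ say that $u=\rho+u_0$, where $\rho$ is associated to some $f\in Y_t$, the function $u_0$ is smooth on $C$, and
\[
\bar\partial u_0=-\bar\partial\rho-\bar\partial\psi/\psi .
\]
This equation is solvable if and only if $\Phi(f)=0$, and then $u_0$ is unique up to a constant. Conversely, every solution defines a marked differential. The direct images of the structure sheaf of the universal curve are locally free and commute with base change. So, locally on $X$, the solutions can be chosen in holomorphic families.
\end{proof}

We give $\mathcal{M}$ the resulting structure of a reduced complex space. It must be compared with the structure coming from stability conditions.

\begin{lemma}\label{persist}
Let $\gamma$ be a graded saddle connection of $\phi_{x_0}$. For all $x\in\mathcal{M}$ near $x_0$ there is a graded saddle connection of $\phi_x$ isotopic to $\gamma$. Its period is holomorphic in $x$, and its phase is continuous in $x$.
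\end{lemma}

\begin{proof}
Suppose first that an end of $\gamma$ is a point of infinite angle over $p_i$. Choose a coordinate $z$, depending holomorphically on $x$, with $dz(v_i)=1$. We work in the component of $\{|\arg z^{n_i}|<\pi/3\}$ which belongs to this point. There
\[
\sqrt{\phi_x}=e^{h_x(z)}dz,\qquad h_x'(z)=\xi'(z)(1+o(1)),\qquad \xi=-\tfrac12z^{-n_i},
\]
as $z\to0$. This estimate and those below are uniform for $x$ near $x_0$.

Put $\zeta_x(z)=\int_0^z\sqrt{\phi_x}$. Integration by parts gives $\zeta_x=(e^{h_x}/h_x')(1+o(1))$. So $w_x=\log\zeta_x$ satisfies $dw_x/d\xi=1+o(1)$. Hence $w_x$ is injective on a truncation of the sector, and its image contains
\[
\{w\mid|\arg(-w-R)|<\pi/4\}
\]
for some $R$ independent of $x$. The straight rays into the point of infinite angle are the horizontal half-lines in the $w_x$-plane. In particular $\gamma$ ends in such a half-line for $x=x_0$.

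It follows that this end of $\gamma$ has a neighbourhood, varying continuously with $x$, which $\zeta_x$ maps isomorphically onto a circular sector of fixed radius and opening with vertex $0$. The same holds at a point of finite angle, where $\zeta_x$ is a fixed power of a local coordinate depending holomorphically on $x$.

The rest of $\gamma$ is a compact subset of the punctured curve, and near it $\zeta_x$ converges uniformly to $\zeta_{x_0}$. The period $\int_\gamma\sqrt{\phi_x}$ converges locally uniformly, so it is holomorphic in $x$. For $x$ near $x_0$ the inverse of $\zeta_x$ can therefore be continued along the straight segment from $0$ to this period. This gives the required saddle connection. Its grading is obtained from that of $\gamma$ by continuity.
\end{proof}

\begin{proposition}\label{biholomorphic}
The map $\mathcal{M}\to\Stab^{\flat}(\mathcal{F}(S))$ is biholomorphic. Consequently $X$ is homotopy equivalent to $\Stab^{\flat}(\mathcal{F}(S))$, and $\Phi$ satisfies \textup{(RI)}.
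\end{proposition}

\begin{proof}
We first show that the map is holomorphic near a given point $x_0$. There are only countably many saddle connections, so by $\C$-equivariance we may suppose that none is horizontal. Let $\mathcal{H}$ be the heart at $x_0$.

By Theorem \ref{hkk} and Lemma \ref{persist}, the simple objects of $\mathcal{H}$ stay stable, with phases in $(0,1)$, for $x$ near $x_0$. So $\mathcal{H}$ is contained in the heart at $x$, and two nested hearts of bounded t-structures are equal. The stability conditions with heart $\mathcal{H}$ and these phases in $(0,1)$ form a chart of the stability manifold \cite{Bri}. Its coordinates are the central charges of the simple objects, and they are holomorphic in $x$ by Lemma \ref{persist}.

The space $X$ is cut out of $Y$ by $g$ equations. So every irreducible component of $\mathcal{M}$ has dimension at least $d+\kappa-g+1=r$. The map is a holomorphic bijection onto a manifold of dimension $r$. Hence $\mathcal{M}$ has pure dimension $r$, and the map is biholomorphic. The remaining claims follow from Lemma \ref{bundle}.
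\end{proof}

\section{Twists and Stein quotients.}\label{twists}

\begin{assumption}
In \S\S\ref{twists}--\ref{special} we suppose $g\geq1$. By a curve we mean a simple closed curve in $\Sigma\setminus\{p_1,\dots,p_m\}$, and $w$ denotes its winding number with respect to $\eta$.
\end{assumption}

The homotopy class of $\eta$ is determined by $w$. The Dehn twist $T_\gamma$ satisfies
\begin{equation}\label{linear}
w(T_\gamma\alpha)=w(\alpha)+\langle\alpha,\gamma\rangle\,w(\gamma),
\end{equation}
where $\langle-,-\rangle$ is the algebraic intersection number; see \cite{HJ,LP}.

\begin{definition}
A pants decomposition is \emph{adapted} if each of its $3g-3+m$ curves either separates $\Sigma$ or has winding number zero. Its \emph{twist group} $H$ is generated by the twists about these curves and about the first $b$ boundary circles of $S$. This is a free abelian group of rank $d$, and it acts freely and properly on $B$.
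\end{definition}

\begin{lemma}\label{adapted}
Let $\gamma_1,\dots,\gamma_g$ be non-separating curves lying in $g$ disjoint one-holed tori. Take any system of disjoint, essential, pairwise non-isotopic curves outside these tori. After applying a mapping class supported in the tori, this system and the $\gamma_j$ all belong to one adapted pants decomposition.
\end{lemma}

\begin{proof}
In each torus choose a curve meeting $\gamma_j$ once. By \eqref{linear}, twists about the two curves perform the Euclidean algorithm on their winding numbers. So we can arrange that $w(\gamma_j)=0$. The complement of the tori is planar, and so every curve in it separates $\Sigma$. Add the essential boundary curves of the tori, and complete the system to a pants decomposition.
\end{proof}

\begin{lemma}\label{stein}
Let $H$ be the twist group of an adapted pants decomposition. Then $H$ acts on $Y$, $E$ and $F$, the map $\Phi$ is equivariant, and $B/H$ is Stein.
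\end{lemma}

\begin{proof}
A separating curve has intersection number zero with every closed curve. So by \eqref{linear} the group $H$ preserves the homotopy class of $\eta$, and hence the section $\sigma$. The other data are invariant under all mapping classes.

Let $H_0$ be the image of $H$ in the mapping class group of the punctured surface. The horocyclic coordinates of Maskit and Kra \cite{Mas,Kra} identify $\T_{g,m}$ with a domain in $\C^{3g-3+m}$. In these coordinates the twist about the $j$th pants curve is a non-zero real translation of the $j$th coordinate. The domain is pseudoconvex, because Teichm\"uller space is Stein \cite{BE}. Thus $\T_{g,m}/H_0$ is a locally pseudoconvex domain in $(\C^{*})^{3g-3+m}$, and so it is Stein. Finally, $B/H$ is a principal $(\C^{*})^{b}$-bundle over $\T_{g,m}/H_0$, so it is Stein too.
\end{proof}

\section{Families of special differentials.}\label{special}

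\begin{lemma}\label{transverse}
The map $\Phi$ satisfies \textup{(RII)}, and so it is regular.
\end{lemma}

\begin{proof}
The map $\delta^{*}$ sends $\omega$ to its jets at the points $p_i$, taken modulo $z^{\kappa_i}dz$. Let $\omega\in W_t$ and fix $i$. In a suitable coordinate at $p_i$ we have $\omega=d(z^{a+1})$ with $a\geq\kappa_i$.

Let $h=c_1z+\dots+c_{\kappa_i}z^{\kappa_i}$ have small coefficients. On a fixed annulus about $p_i$ we can write $z^{a+1}+h(z)=\theta(z)^{a+1}$, where $\theta$ is close to the identity and holomorphic in the $c_j$. Cut out a disc about $p_i$ and glue it back by $\theta$. This gives a holomorphic family in $F^{*}$, in which the form equals $d(z^{a+1}+h)$ on the disc. Its jet at $p_i$ is $h'(z)dz$, which is arbitrary, and its jets at the other points are unchanged. Regularity now follows from Proposition \ref{biholomorphic}.
\end{proof}

\begin{proposition}\label{torus}
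Suppose $g\leq\kappa\leq2g-2$. There is an adapted pants decomposition, with twist group $H$, such that $H_e(P/H)\neq0$.
\end{proposition}

\begin{proof}
We construct a family of pointed curves with holomorphic $1$-forms, whose base is a real torus of dimension $e$ and whose monodromy is injective. Write $C_\tau=\C/(\Z+\tau\Z)$, where $\tau$ runs over the circle $\{\operatorname{Im}\tau=1\}/\Z$. The monodromy of this family is the twist about the horizontal curve $\operatorname{Im}z=\frac12$. We start with $(C_\tau,dz)$, marked at $0$, where the form has order zero.

\emph{The pieces.} Given $a\geq0$, we use three families of curves with meromorphic forms. In each the form has a single pole $q$, of order $a+2$. In particular its residue is zero.
\begin{enumerate}
\item[(I)] Take $C_\tau$ with $q=0$ and marked point $p=1/(a+2)$, and the form with divisor $(a+2)[p]-(a+2)[q]$. The base is a circle.
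\item[(II)] Take $C_\tau$ with $q=0$ and marked point $p$, where $|p|=\varepsilon$ is small and fixed, and the form with divisor $(a+1)[p]+[-(a+1)p]-(a+2)[q]$. The base is a $2$-torus. The second circle has as monodromy the twist about the curve $|z|=2\varepsilon$.
\item[(III)] Take $\mathbb{P}^1$ with $q=\infty$, marked points $0$ and $1$, and the form $z^{a'}(z-1)^{a''}dz$, where $a'+a''=a$. The base is a point.
\end{enumerate}
The forms in (I) and (II) exist by Abel's theorem. We normalise them to have leading term $z^{-a-2}dz$ at $q$.

\emph{Plumbing.} Suppose we have a family $(C',\omega')$ over a torus, and a marked point $p'$ at which $\omega'$ has order exactly $a$. Let $(C'',\omega'')$ be one of the pieces. Choose coordinates $u$ at $p'$ and $v$ at $q$ with
\[
\omega'=d(u^{a+1}),\qquad \omega''=d(v^{-a-1}).
\]
We require $v^{-a-1}$ to have no constant term as a Laurent series in $z$. Then $u$ and $v$ are determined up to roots of unity. After passing to finite covers of the base tori, they can be chosen continuously.

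Remove small discs about $p'$ and $q$, and glue by $uv=\lambda$, where $|\lambda|$ is small and fixed. The forms $\omega'$ and $\lambda^{a+1}\omega''$ agree on the overlap, so they define a holomorphic form. The base of the new family is the product of the two base tori and the circle of values of $\lambda$. The three operations have the following effects.
\[
\begin{array}{c|c|c|c}
\text{piece}&\text{genus}&\text{orders at the new marked points}&\text{real dimension of the base}\\\hline
\text{(I)}&+1&a+2&+2\\
\text{(II)}&+1&a+1&+3\\
\text{(III)}&+0&a',\ a''&+1
\end{array}
\]

Put $\nu=\kappa-g+1$, so that $1\leq\nu\leq g-1$. Attach $\nu$ pieces of type (I), and then $g-1-\nu$ pieces of type (II). We reach genus $g$, with one marked point of order $2\nu+(g-1-\nu)=\kappa$. Now attach $m-1$ pieces of type (III), to obtain marked points $p_1,\dots,p_m$ of orders $\kappa_1,\dots,\kappa_m$. The base is a torus of dimension
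\[
1+2\nu+3(g-1-\nu)+(m-1)=3g-3+m-\nu .
\]
Each $p_i$ lies on a piece with a coordinate $z$. For $i\leq b$ let $v_i$ run over the unit multiples of $\partial/\partial z$. This adds $b$ circles, and gives a torus $T$ of dimension $d-\nu=e$.

\emph{Monodromy.} Consider the $g$ horizontal curves, the curves $|z|=2\varepsilon$ in the pieces of type (II), and the plumbing curves. They are disjoint, essential and pairwise non-isotopic. Together with the first $b$ boundary circles, they correspond bijectively to the circle factors of $T$.

The monodromy of a circle of values of $\lambda$ or $v_i$ is a non-zero power of the corresponding twist, possibly multiplied, in the first case, by boundary twists. The monodromy of any other circle preserves the decomposition into pieces, and on each punctured piece it is the monodromy of that piece. So it is a non-zero power of the corresponding twist, multiplied by twists about plumbing curves and boundary circles. The monodromy is therefore given by a triangular matrix with non-zero diagonal. It embeds $\pi_1(T)$ in the group generated by these twists.

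In each piece of genus one, remove a disc which contains the special points $p$ and $q$ and misses the horizontal curve. In type (II) use the disc $|z|\leq2\varepsilon$, slightly enlarged. What remains is a one-holed torus which contains the horizontal curve and misses the other curves. By Lemma \ref{adapted} we can identify one fibre of the family with $\Sigma$ so that all our curves belong to an adapted pants decomposition. Let $H$ be its twist group.

By \eqref{W} the family now defines a map $T\to P/H$. The composite $T\to B/H$ is injective on fundamental groups. Since $B/H$ is aspherical and $H$ is free abelian, this composite is injective on rational homology. So the fundamental class of $T$ is non-zero in $H_e(P/H)$.
\end{proof}

\section{Completing the proofs of the main theorems.}\label{proofs}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $(g,m)=(0,1)$ then $\mathcal{F}(S)$ is the derived category of a quiver of type $A$, and its stability manifold is an affine space \cite[\S6.2]{HKK}. In all other cases Proposition \ref{biholomorphic} applies.

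(1) If $\kappa\geq2g-1$ then $K_C(-\sum\kappa_ip_i)$ has negative degree. By \eqref{W} the map $\delta$ is onto in every fibre. So $X\to B$ is an affine bundle of rank $\kappa-g$, and $\mathcal{M}$ is contractible. Suppose $2g-2+m>0$. Each map in
\[
\mathcal{M}\to X\to B\to\T_{g,m}
\]
is a holomorphic affine bundle. Over a contractible Stein manifold such a bundle is trivial, by Cartan's Theorem B and the Oka--Grauert principle. The ranks add up to $1+(\kappa-g)+b=n-g+1$.

(2) Here $g\geq1$, and $\Phi$ is regular by Lemma \ref{transverse}. Suppose that $X$ is acyclic.

If $\kappa<g$, take any adapted pants decomposition; one exists by Lemma \ref{adapted}. Its twist group $H$ satisfies the hypotheses of Lemma \ref{key}, by Lemma \ref{stein}. It is free abelian of rank $d$, so $H_d(B/H)\neq0$. As $d>d+\kappa-g$, this contradicts Lemma \ref{key}(1).

If $g\leq\kappa\leq2g-2$, take the twist group of Proposition \ref{torus}. Then $H_e(P/H)\neq0$, which contradicts Lemma \ref{key}(2).

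(3) For $g=0$ this follows from (1). For $g\geq1$ apply Lemmas \ref{transverse} and \ref{connected}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{numbers},
\[
\kappa-(2g-1)=n+(2-2g-m)+c-1=3\,\#Q_0-2\,\#Q_1+c-1 .
\]
So $\kappa\geq2g-1$ if and only if $2\,\#Q_1<3\,\#Q_0+c$. Part (2) now follows from Theorem \ref{thm2}, and part (1) follows from Theorem \ref{hkk}(3). If the inequality fails, then $\Stab^{\flat}$ is a non-empty union of components which is not acyclic. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For $\Gamma_1$, the formulas \eqref{numbers} give $n=b=m=1$ and $g=1$. Hence $l_1=0$. The bound quiver \eqref{example} is a cyclic $s$-fold cover of that of $\Gamma_1$. So its graded surface is a cyclic $s$-fold cover of this one-holed torus. The boundary is a commutator, and so it lifts to $s$ circles. Thus for $\Gamma_s$ we have $g=1$, $m=b=s$, and $n_i=1$ and $l_i=0$ for all $i$. In particular $\kappa=0$ and $Y=B$.

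Write $C=\C/(\Z+\tau\Z)$. In Definition \ref{Phi} we may take $\psi=e^{2\pi\sqrt{-1}\,\chi}dz^2$, where $\chi\colon\C\to\mathbb{R}$ is real linear and takes integer values on the lattice. These integers depend only on $\eta$. The class $\sigma$ vanishes identically if $\chi=0$, and vanishes nowhere otherwise. The polar part at $p_i$ is $-dz(v_i)/(z-p_i)$. Pairing the equation $\Phi=0$ with $dz$, we obtain
\[
dz(v_1)+\dots+dz(v_s)=\vartheta(\tau),
\]
where $\vartheta$ is holomorphic and vanishes exactly when $\sigma$ does.

If $\chi=0$ for $s=1$, the equation has no solution, contrary to Remark \ref{gentle}. So $\chi\neq0$ for $s=1$. It remains non-zero on a sublattice of finite index, and so $\vartheta$ has no zeros for any $s$. Writing $dz(v_i)=\vartheta e^{w_i}$ identifies $B$ with $\T_{1,s}\times\C^{s}$, and gives
\[
X\cong\T_{1,s}\times\{w\in\C^{s}\mid e^{w_1}+\dots+e^{w_s}=1\}.
\]
For $s=1$ the second factor is a countably infinite discrete set. For $s\geq2$ it is the universal abelian cover of the complement of $s$ hyperplanes in general position in $\C^{s-1}$. By a theorem of Hattori \cite{Hat}, that complement has the homotopy type of the $(s-1)$-skeleton of the $s$-torus. So $X$ has the homotopy type of the $(s-1)$-skeleton of the standard cubical decomposition of $\mathbb{R}^{s}$. This is a wedge of countably infinitely many $(s-1)$-spheres. Proposition \ref{biholomorphic} and Theorem \ref{hkk}(3) complete the proof.
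\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} A. Andreotti and T. Frankel, The Lefschetz theorem on hyperplane sections, \emph{Ann. of Math.} 69 (1959).
\bibitem{Arb} E. Arbarello, Weierstrass points and moduli of curves, \emph{Compositio Math.} 29 (1974).
\bibitem{AS} I. Assem and A. Skowro\'nski, Iterated tilted algebras of type $\tilde A_n$, \emph{Math. Z.} 195 (1987).
\bibitem{BCGGM} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky and M. M\"oller, Compactification of strata of Abelian differentials, \emph{Duke Math. J.} 167 (2018).
\bibitem{BM} V. Bekkert and H. Merklen, Indecomposables in derived categories of gentle algebras, \emph{Algebr. Represent. Theory} 6 (2003).
\bibitem{Ben} R. Bennett-Tennenhaus, Functorial filtrations for homotopy categories of some generalisations of gentle algebras, arXiv preprint (2016).
\bibitem{BE} L. Bers and L. Ehrenpreis, Holomorphic convexity of Teichm\"uller spaces, \emph{Bull. Amer. Math. Soc.} 70 (1964).
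\bibitem{Bri} T. Bridgeland, Stability conditions on triangulated categories, \emph{Ann. of Math.} 166 (2007).
\bibitem{BriK3} T. Bridgeland, Stability conditions on $K3$ surfaces, \emph{Duke Math. J.} 141 (2008).
\bibitem{BPP} N. Broomhead, D. Pauksztello and D. Ploog, Discrete derived categories II: the silting pairs CW complex and the stability manifold, \emph{J. Lond. Math. Soc.} 93 (2016).
\bibitem{CHS} W. Chang, F. Haiden and S. Schroll, Braid group actions on branched coverings and full exceptional sequences, arXiv:2301.04398.
\bibitem{Dia} S. Diaz, A bound on the dimensions of complete subvarieties of $\mathcal{M}_g$, \emph{Duke Math. J.} 51 (1984).
\bibitem{DK} G. Dimitrov and L. Katzarkov, Bridgeland stability conditions on the acyclic triangular quiver, \emph{Adv. Math.} 288 (2016).
\bibitem{EH} D. Eisenbud and J. Harris, Existence, decomposition, and limits of certain Weierstrass points, \emph{Invent. Math.} 87 (1987).
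\bibitem{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, Flat surfaces and stability structures, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 126 (2017).
\bibitem{Hat} A. Hattori, Topology of $\C^n$ minus a finite number of affine hyperplanes in general position, \emph{J. Fac. Sci. Univ. Tokyo} 22 (1975).
\bibitem{HJ} S. Humphries and D. Johnson, A generalization of winding number functions on surfaces, \emph{Proc. London Math. Soc.} 58 (1989).
\bibitem{KZ} M. Kontsevich and A. Zorich, Connected components of the moduli spaces of Abelian differentials with prescribed singularities, \emph{Invent. Math.} 153 (2003).
\bibitem{Kra} I. Kra, Horocyclic coordinates for Riemann surfaces and moduli spaces I, \emph{J. Amer. Math. Soc.} 3 (1990).
\bibitem{LP} Y. Lekili and A. Polishchuk, Derived equivalences of gentle algebras via Fukaya categories, \emph{Math. Ann.} 376 (2020).
\bibitem{Loo} E. Looijenga, On the tautological ring of $\mathcal{M}_g$, \emph{Invent. Math.} 121 (1995).
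\bibitem{Mas} B. Maskit, Moduli of marked Riemann surfaces, \emph{Bull. Amer. Math. Soc.} 80 (1974).
\bibitem{Oka} S. Okada, Stability manifold of $\mathbb{P}^1$, \emph{J. Algebraic Geom.} 15 (2006).
\bibitem{OPS} S. Opper, P.-G. Plamondon and S. Schroll, A geometric model for the derived category of gentle algebras, arXiv:1801.09659.
\bibitem{PSZ} D. Pauksztello, M. Saor\'in and A. Zvonareva, Contractibility of the stability manifold for silting-discrete algebras, \emph{Forum Math.} 30 (2018).
\bibitem{QW} Y. Qiu and J. Woolf, Contractible stability spaces and faithful braid group actions, \emph{Geom. Topol.} 22 (2018).
\bibitem{Tak} A. Takeda, Relative stability conditions on Fukaya categories of surfaces, \emph{Math. Z.} 301 (2022).
\end{thebibliography}

\end{document}
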